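\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Order of vanishing and rescaling for quasiregular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 35R45}
\keywords{Quasiregular values, rescaling principle, unique continuation}

\begin{abstract}
Kangasniemi and Onninen proved that if a non-constant map $f$ has a $(K,\Sigma)$-quasiregular value at $f(x_0)$, then suitable rescalings of $f$ at $x_0$ converge to a non-constant $K$-quasiregular map. We give a short and self-contained proof of this theorem. A weighted Caccioppoli inequality shows that $f - f(x_0)$ cannot vanish to infinite order. Its maximum modulus is therefore doubling along a sequence of radii, and we rescale at these radii. The proof uses no degree theory, no higher integrability of the derivative, and no form of Reshetnyak's theorem on openness and discreteness.
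\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n \geq 2$ and $\Omega \subset \R^n$ is a domain. Given a constant $K \geq 1$, a function $\Sigma \colon \Omega \to [0,\infty)$ and a point $y_0 \in \R^n$, a map $f \in W^{1,n}_\loc(\Omega,\R^n)$ is said to have a \emph{$(K,\Sigma)$-quasiregular value at $y_0$} when
\begin{equation}\label{eq:qrval}
	\abs{Df}^n \leq K J_f + \abs{f-y_0}^n \Sigma \qquad \text{a.e.\ in } \Omega.
\end{equation}
Matrices are measured in the operator norm, and $J_f = \det Df$. The maps that satisfy \eqref{eq:qrval} with $\Sigma \equiv 0$ are the \emph{$K$-quasiregular} maps, for which we refer to \cite{IM, Rickman}.

Inequality \eqref{eq:qrval} goes back to Astala, Iwaniec and Martin \cite[Section 8.5]{AIM}. In the plane it can be studied by solving Beltrami equations, a tool that is missing when $n \geq 3$. Kangasniemi and Onninen have nevertheless obtained, in all dimensions, single-value forms of the theorems of Liouville \cite{KO-Het}, Reshetnyak \cite{KO-Resh} and Rickman \cite{KO-Picard}. See also \cite{KOZ} for non-constant $K$.

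In \cite[Theorem 1.1]{KO-Resc}, they showed that a solution of \eqref{eq:qrval} can be blown up to a non-constant quasiregular map at every preimage of $y_0$. For blow-ups of quasiregular maps themselves, see \cite{GMRV}. The purpose of this article is to give a simpler proof of their rescaling principle. We write $\B^n$ for the open unit ball.

\begin{thm}\label{thm:rescaling}
	Let $f \in W^{1,n}_\loc(\Omega,\R^n)$ be continuous and non-constant, and let $x_0 \in \Omega$. Assume that \eqref{eq:qrval} holds with $y_0 = f(x_0)$, $K \geq 1$, and $\Sigma \in L^{1+\eps}_\loc(\Omega)$ for some $\eps > 0$. Then one can choose radii $r_j \to 0$ and constants $c_j > 0$ so that the maps
	\[
		h_j(x) = c_j \bigl( f(x_0 + r_j x) - f(x_0) \bigr)
	\]
	converge uniformly on $\overline{\B^n}$ and weakly in $W^{1,n}(\B^n,\R^n)$, and the limit is a non-constant $K$-quasiregular map in $\B^n$.
\end{thm}

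The difficulty is to keep the limit from being constant. The proof in \cite{KO-Resc} starts from the single-value Reshetnyak theorem of \cite{KO-Resh}, and goes through a bound on the linear distortion of $f$ at $x_0$. That bound requires control of $f$ in the holes of normal neighborhoods, which is obtained from degree theory, the Loewner property and Gehring's lemma. We neither use nor reprove the linear distortion bound. It concerns all small radii, whereas Theorem \ref{thm:rescaling} only asks for one good sequence of radii.

\subsection{Order of vanishing}

We say that $f - y_0$ \emph{vanishes to infinite order} at $x_0$ if $\abs{f(x) - y_0} = O(\abs{x-x_0}^N)$ as $x \to x_0$ for every $N > 0$. Good radii exist as soon as this does not happen. Our main tool is therefore the following unique continuation theorem, for which local integrability of $\Sigma$ is enough.

\begin{thm}\label{thm:order}
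	Let $f \in W^{1,n}_\loc(\Omega,\R^n)$ be continuous and satisfy \eqref{eq:qrval}, where $K \geq 1$ and $\Sigma \in L^1_\loc(\Omega)$. If $f - y_0$ vanishes to infinite order at some point of $\Omega$, then $f \equiv y_0$.
\end{thm}

The proof takes $y_0 = 0$ and estimates the $n$-energy of the functions
\[
	u_j = \bigl( \abs{f}^2 + 4^{-j} \bigr)^{1/(2j)},
\]
which equal $1/2$ on the zero set of $f$ and tend to $1$ elsewhere. We use one inequality twice. It first shows that the energies are bounded, which produces a sphere on which $f$ has no zeros. With a cutoff placed at this sphere, it then shows that the energies are $O(j^{1-n})$. This is too small for a zero of infinite order.

\subsection{Origins of the method}

Testing the Jacobian against a radial weight in the target is a device of Onninen and Zhong \cite{OZ}, which was adapted to quasiregular values in \cite{KO-Het, KO-Resh}. The closest precursor of our first step is \cite[Section 2]{KO-Resh}, where an estimate for $\log\log \abs{f-y_0}^{-1}$ shows that $f^{-1}\{y_0\}$ has zero length. Our second step is an analytic version of the classical capacity argument that bounds a quasiregular map from below by a power of the distance; see \cite[Section III.4]{Rickman}. Related unique continuation theorems with critical potentials, for $\bar\partial$ and for the gradient, are in \cite{PZ, CPZ}.

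Passing from finite order of vanishing to doubling radii is a common device in blow-up arguments. The compactness part of the proof is also standard. We get equicontinuity from Widman's hole-filling \cite{Widman}, in place of the H\"older estimate of \cite{KO-Het}, and we identify the limit as in \cite{KO-Resc} and \cite[Section VI.8]{Rickman}.

\section{Classical preliminaries}

We write $B(x,r)$ for an open ball, $B_r = B(0,r)$, and $S_r = \partial B_r$. A \emph{cutoff function} in an open set $U$ is an element of $C^\infty_0(U,[0,1])$. Integrals over spheres are taken with respect to surface measure.

\subsection{Sobolev functions}

Besides the Poincar\'e inequality on an annulus, we need three textbook facts. The first is Morrey's embedding $W^{1,n} \subset C^{0,1/n}$ in dimension $n-1$, applied on almost every sphere. The second is Morrey's growth theorem. For these, see \cite[Theorems 7.17 and 7.19]{GT}. The third is the weak continuity of Jacobians; see \cite[Chapters 7 and 8]{IM}.

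\begin{lemma}\label{lem:spheres}
	Let $u \in W^{1,n}(B_{R_0})$ be continuous. For a.e.\ $R \in (0,R_0)$,
	\[
		\abs{u(x) - u(x')}^n \leq C(n) \abs{x-x'} \int_{S_R} \abs{\nabla u}^n \qquad \text{for all } x, x' \in S_R.
	\]
\end{lemma}

\begin{lemma}\label{lem:growth}
	Let $h \in W^{1,n}(B_3,\R^n)$ be continuous, and let $0 < \alpha < n$. If $\int_{B(x,s)} \abs{Dh}^n \leq L s^\alpha$ whenever $x \in B_2$ and $0 < s \leq 1$, then
	\[
		\abs{h(x) - h(x')}^n \leq C(n,\alpha) L \abs{x-x'}^{\alpha} \qquad \text{for all } x, x' \in \overline{B_1}.
	\]
\end{lemma}

\begin{lemma}\label{lem:jacobians}
	If $h_j \to h$ weakly in $W^{1,n}(B_1,\R^n)$, then $\int \phi J_{h_j} \to \int \phi J_h$ for every $\phi \in C^\infty_0(B_1)$.
\end{lemma}

\subsection{A Caccioppoli inequality}

The distortion inequality is exploited through the following integration by parts.

\begin{lemma}\label{lem:cacc}
	Let $f \in W^{1,n}_\loc(\Omega,\R^n)$ be continuous, with $\abs{Df}^n \leq K J_f + \sigma$ a.e.\ for some $\sigma \in L^1_\loc(\Omega)$. Let $X \in C^\infty(\R^n,\R^n)$ satisfy $\dive X \geq 0$. Then for every cutoff function $\eta$ in $\Omega$,
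	\begin{multline*}
		\int \eta^n (\dive X)(f) \abs{Df}^n \\
		\leq nK \int \eta^{n-1} \abs{\nabla \eta} \abs{X(f)} \abs{Df}^{n-1} + \int \eta^n (\dive X)(f) \, \sigma.
	\end{multline*}
\end{lemma}

\begin{proof}
	For smooth $f$, the columns of the adjugate matrix $\adj Df$ are divergence free, so $\dive \bigl( (\adj Df) X(f) \bigr) = (\dive X)(f) J_f$. Hence
	\[
		\int \eta^n (\dive X)(f) J_f = -n \int \eta^{n-1} \bigl\langle (\adj Df) X(f), \nabla \eta \bigr\rangle.
	\]
	This identity persists for our $f$, whose mollifications converge to it locally uniformly and in $W^{1,n}_\loc$. Now multiply $\abs{Df}^n \leq K J_f + \sigma$ by $\eta^n (\dive X)(f)$, integrate, and use $\abs{\adj Df} \leq \abs{Df}^{n-1}$.
\end{proof}

We will absorb terms by means of Young's inequality in the form
\begin{equation}\label{eq:young}
	K a b^{n-1} \leq \frac{K^n}{n} a^n + \frac{n-1}{n} b^n, \qquad a, b \geq 0.
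\end{equation}

\section{Bound on the order of vanishing}

In this section we prove Theorem \ref{thm:order}. We take $y_0 = 0$, so that $f$ is continuous and satisfies $\abs{Df}^n \leq K J_f + \abs{f}^n \Sigma$ with $\Sigma \in L^1_\loc(\Omega)$. For integers $j \geq 1$, put
\[
	w_j = \bigl( \abs{f}^2 + 4^{-j} \bigr)^{1/2}, \qquad u_j = w_j^{1/j}, \qquad g_j = \frac{u_j \abs{Df}}{j w_j}.
\]
The functions $u_j$ are continuous and lie in $W^{1,n}_\loc(\Omega)$. Moreover, $g_j \in L^n_\loc(\Omega)$,
\[
	\abs{\nabla u_j} \leq g_j, \qquad \text{and} \qquad 0 < u_j \leq 1 + \abs{f}.
\]
In particular, the $u_j$ are locally bounded, uniformly in $j$.

\begin{lemma}\label{lem:key}
	For every cutoff function $\eta$ in $\Omega$ and every $j \geq 1$,
	\begin{equation}\label{eq:key}
		\int \eta^n g_j^n \leq K \int \eta^{n-1} \abs{\nabla \eta} \, u_j g_j^{n-1} + j^{1-n} \int \eta^n u_j^n \Sigma.
	\end{equation}
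\end{lemma}

\begin{proof}
	Let $w(y) = (\abs{y}^2 + 4^{-j})^{1/2}$, $b = n/j - n \leq 0$, and $X(y) = w(y)^b y$. Then $\dive X = w^b (n + b\abs{y}^2/w^2)$, and therefore
	\[
		\frac{n}{j} w^b \leq \dive X \leq n w^b, \qquad \abs{X} \leq w^{b+1}.
	\]
	Lemma \ref{lem:cacc} with $\sigma = \abs{f}^n \Sigma \leq w_j^n \Sigma$ gives, after division by $n$,
	\[
		\frac{1}{j} \int \eta^n w_j^b \abs{Df}^n \leq K \int \eta^{n-1} \abs{\nabla \eta} \, w_j^{b+1} \abs{Df}^{n-1} + \int \eta^n w_j^{b+n} \Sigma.
	\]
	Since $w_j^b = (u_j/w_j)^n$, this is \eqref{eq:key} multiplied by $j^{n-1}$.
\end{proof}

\subsection{Step 1: A sphere without zeros}

\begin{lemma}\label{lem:step1}
	Suppose that $\overline{B_{R_0}} \subset \Omega$ and that $f$ does not vanish identically in $B_{R_0}$. Then $f$ has no zeros on $S_R$ for some $R \in (0,R_0)$.
\end{lemma}

\begin{proof}
	Fix a cutoff function $\eta$ in $\Omega$ with $\eta = 1$ on $B_{R_0}$. By \eqref{eq:key} and \eqref{eq:young},
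	\[
		\int_{B_{R_0}} \abs{\nabla u_j}^n \leq \int \eta^n g_j^n \leq K^n \int \abs{\nabla \eta}^n u_j^n + n \int \eta^n u_j^n \Sigma,
	\]
	and the right hand side is bounded in $j$. By Fatou's lemma,
	\[
		\liminf_{j \to \infty} \int_{S_R} \abs{\nabla u_j}^n < \infty \qquad \text{for a.e.\ } R \in (0,R_0).
	\]
	Lemma \ref{lem:spheres} then shows that the pointwise limit $u = \lim_j u_j$ is continuous on $S_R$ for a.e.\ $R$. But $u = 1/2$ where $f = 0$, and $u = 1$ elsewhere. Since spheres are connected, for a.e.\ $R$ the map $f$ vanishes either everywhere or nowhere on $S_R$. The first alternative fails for a non-empty open set of radii, by the hypothesis and the continuity of $f$. Hence the second one occurs.
\end{proof}

\subsection{Step 2: Decay of the energy}

\begin{lemma}\label{lem:step2}
	Suppose that $\overline{B_R} \subset \Omega$ and that $f$ has no zeros on $S_R$. Then $f$ does not vanish to infinite order at the origin.
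\end{lemma}

\begin{proof}
	Choose $R' > R$ and $m > 0$ so that $\overline{B_{R'}} \subset \Omega$ and $\abs{f} \geq m$ on $B_{R'} \setminus B_R$. Let $\eta$ be a cutoff function in $B_{R'}$ with $\eta = 1$ on $B_R$. Wherever $\nabla \eta \neq 0$, we have $g_j \leq u_j \abs{Df}/(jm)$. Both terms on the right of \eqref{eq:key} are thus $O(j^{1-n})$, and we obtain a constant $C$, independent of $j$, with
	\begin{equation}\label{eq:decay}
		\int_{B_R} \abs{\nabla u_j}^n \leq C j^{1-n}.
	\end{equation}

	Assume that $f$ vanishes to infinite order at the origin. Fix $a > 0$, and let $s_j = R e^{-aj}$. For large $j$ we have $\abs{f} \leq 2^{-j}$ on $S_{s_j}$, and so $u_j \leq 2^{1/(2j)}/2$ there. On the other hand, $u_j \geq m^{1/j}$ on $S_R$. These two bounds tend to $1/2$ and $1$. Hence, for large $j$ and a.e.\ $\theta \in S_1$, H\"older's inequality yields
	\[
		4^{-n} \leq \left( \int_{s_j}^R \abs{\nabla u_j(t\theta)} \dd t \right)^n \leq \left( \log \frac{R}{s_j} \right)^{n-1} \int_{s_j}^R \abs{\nabla u_j(t\theta)}^n t^{n-1} \dd t.
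	\]
	Integrating over $\theta$ and using \eqref{eq:decay}, we get
	\[
		4^{-n} \mathcal{H}^{n-1}(S_1) \leq (aj)^{n-1} C j^{1-n} = C a^{n-1}.
	\]
	This is false for small $a$, since $C$ does not depend on $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
	Let $W \subset \Omega$ be the set of points at which $f$ vanishes to infinite order, and let $x \in W$. By Lemmas \ref{lem:step1} and \ref{lem:step2}, with the origin moved to $x$, the map $f$ vanishes identically in $B(x, \dist(x, \R^n \setminus \Omega))$. This whole ball therefore lies in $W$. It follows that $W$ is both open and closed in $\Omega$. As $W \neq \emptyset$, we conclude that $W = \Omega$ and $f \equiv 0$.
\end{proof}

\section{The rescaling principle}

\subsection{Choice of the radii}

Let $f$ be as in Theorem \ref{thm:rescaling}. After translations, $x_0 = 0$ and $f(0) = 0$. For small $r > 0$, let
\[
	M(r) = \max_{\overline{B_r}} \abs{f}.
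\]
By Theorem \ref{thm:order}, $f$ does not vanish to infinite order at the origin. In particular, $M(r) > 0$.

\begin{lemma}\label{lem:doubling}
	There are $\Lambda < \infty$ and radii $r_j \searrow 0$ with $M(4r_j) \leq \Lambda M(r_j)$.
\end{lemma}

\begin{proof}
	Otherwise $M(4r)/M(r) \to \infty$ as $r \to 0$. Given $N > 0$, we then find $r_0$ such that $M(r) \leq 4^{-N} M(4r)$ for $r \leq r_0$. Iteration gives $M(4^{-k} r_0) \leq 4^{-kN} M(r_0)$, and hence $M(r) = O(r^N)$. Thus $f$ vanishes to infinite order at the origin, a contradiction.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:compact}
	Let $A > 0$ and $0 < \gamma < n$. Let $h \in W^{1,n}(B_4,\R^n)$ be continuous, with $\abs{h} \leq A$ and $\abs{Dh}^n \leq K J_h + \sigma$ a.e., where $\sigma \geq 0$ and
	\[
		\int_{B(x,s)} \sigma \leq A s^\gamma \qquad \text{whenever } B(x,s) \subset B_4.
	\]
	Then there are $C, \alpha > 0$, depending only on $n$, $K$, $A$ and $\gamma$, such that
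	\[
		\int_{B_3} \abs{Dh}^n \leq C \quad \text{and} \quad \abs{h(x) - h(x')}^n \leq C \abs{x-x'}^\alpha \quad \text{for } x, x' \in \overline{B_1}.
	\]
\end{lemma}

\begin{proof}
	For $c \in \R^n$, Lemma \ref{lem:cacc} with $X(y) = y - c$ and \eqref{eq:young} give
	\begin{equation}\label{eq:plain}
		\int \eta^n \abs{Dh}^n \leq K^n \int \abs{\nabla \eta}^n \abs{h-c}^n + n \int \eta^n \sigma
	\end{equation}
	for every cutoff function $\eta$ in $B_4$. The first claim follows by taking $c = 0$ and $\eta = 1$ on $B_3$.

	Next, fix $x \in B_2$ and let $\Phi(s) = \int_{B(x,s)} \abs{Dh}^n$. For $s \leq 1/2$, take a cutoff function $\eta$ in $B(x,2s)$ with $\eta = 1$ on $B(x,s)$ and $\abs{\nabla \eta} \leq 2/s$, and let $c$ be the average of $h$ over $B(x,2s) \setminus B(x,s)$. By \eqref{eq:plain} and the Poincar\'e inequality on this annulus,
	\[
		\Phi(s) \leq C_0 \bigl( \Phi(2s) - \Phi(s) \bigr) + nA(2s)^\gamma, \qquad C_0 = C_0(n,K).
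	\]
	Hence $\Phi(s) \leq \tau \Phi(2s) + nA(2s)^\gamma$, where $\tau = C_0/(C_0+1) < 1$. Choose $\alpha \in (0,\gamma]$ with $2^\alpha \tau < 1$. The numbers $a_k = 2^{k\alpha} \Phi(2^{-k})$ satisfy
	\[
		a_0 \leq \int_{B_3} \abs{Dh}^n \qquad \text{and} \qquad a_{k+1} \leq 2^\alpha \tau a_k + 2^\alpha nA,
	\]
	so they are bounded in terms of $n$, $K$, $A$ and $\gamma$. Thus $\Phi(s) \leq C s^\alpha$ for $s \leq 1$, and Lemma \ref{lem:growth} gives the second claim.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:rescaling}]
	Take $\Lambda$ and $r_j$ from Lemma \ref{lem:doubling}, with $r_1 \leq 1$ and $\overline{B_{4r_1}} \subset \Omega$. Let $c_j = 1/M(r_j)$, and consider $h_j(x) = c_j f(r_j x)$ for $x \in B_4$. Then
	\begin{equation}\label{eq:normalization}
		h_j(0) = 0, \qquad \max_{\overline{B_1}} \abs{h_j} = 1, \qquad \sup_{B_4} \abs{h_j} \leq \Lambda.
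	\end{equation}
	By \eqref{eq:qrval} and the last of these properties,
	\[
		\abs{Dh_j}^n \leq K J_{h_j} + \sigma_j, \qquad \text{where } \sigma_j(x) = \Lambda^n r_j^n \Sigma(r_j x).
	\]
	Let $\gamma = n\eps/(1+\eps)$. For every ball $B(x,s) \subset B_4$, H\"older's inequality gives
	\begin{equation}\label{eq:sigma}
		\int_{B(x,s)} \sigma_j = \Lambda^n \int_{B(r_j x, r_j s)} \Sigma \leq C(n,\eps) \Lambda^n \norm{\Sigma}_{L^{1+\eps}(B_{4r_1})} \, r_j^\gamma s^\gamma.
	\end{equation}
	Lemma \ref{lem:compact} therefore applies to every $h_j$ with the same $A$ and $\gamma$. So the sequence $(h_j)$ is bounded in $W^{1,n}(B_1,\R^n)$, and it is uniformly bounded and equicontinuous on $\overline{B_1}$. After passing to a subsequence, $h_j$ converges to a map $h$ uniformly on $\overline{B_1}$ and weakly in $W^{1,n}(B_1,\R^n)$.

	The limit is continuous on $\overline{B_1}$, and \eqref{eq:normalization} shows that $h(0) = 0$ and $\max_{\overline{B_1}} \abs{h} = 1$. Hence $h$ is not constant in $B_1$.

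	Finally, let $\phi \in C^\infty_0(B_1)$ be non-negative. By \eqref{eq:sigma}, we have $\int \phi \sigma_j \to 0$. The weak lower semicontinuity of convex integrals and Lemma \ref{lem:jacobians} now yield
	\[
		\int \phi \abs{Dh}^n \leq \liminf_{j \to \infty} \int \phi \abs{Dh_j}^n \leq \lim_{j \to \infty} \int \phi \, (K J_{h_j} + \sigma_j) = K \int \phi J_h.
	\]
	Thus $\abs{Dh}^n \leq K J_h$ a.e.\ in $B_1$, that is, $h$ is $K$-quasiregular.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM}
K.~Astala, T.~Iwaniec, and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{CPZ}
A.~Coffman, Y.~Pan, and Y.~Zhang, \emph{Unique continuation for a gradient inequality with $L^n$ potential}, arXiv:2402.15503.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

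\bibitem{GMRV}
V.~Ya. Gutlyanski\u{\i}, O.~Martio, V.~I. Ryazanov, and M.~Vuorinen, \emph{Infinitesimal geometry of quasiregular mappings}, Ann. Acad. Sci. Fenn. Math. \textbf{25} (2000), 101--130.

\bibitem{IM}
T.~Iwaniec and G.~Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem{KO-Het}
I.~Kangasniemi and J.~Onninen, \emph{On the heterogeneous distortion inequality}, Math. Ann. \textbf{384} (2022), 1275--1308. Corrigendum, arXiv:2309.16723.

\bibitem{KO-Resh}
I.~Kangasniemi and J.~Onninen, \emph{A single-point Reshetnyak's theorem}, arXiv:2202.06917.

\bibitem{KO-Picard}
I.~Kangasniemi and J.~Onninen, \emph{Quasiregular values and Rickman's Picard theorem}, arXiv:2303.17653.

\bibitem{KO-Resc}
I.~Kangasniemi and J.~Onninen, \emph{Linear distortion and rescaling for quasiregular values}, arXiv:2404.02073.

\bibitem{KOZ}
I.~Kangasniemi, J.~Onninen, and Y.~Zhu, \emph{Values of finite distortion: Reshetnyak's theorem, the Liouville theorem, and the Lusin (N)-property}, arXiv:2602.03254.

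\bibitem{OZ}
J.~Onninen and X.~Zhong, \emph{Mappings of finite distortion: a new proof for discreteness and openness}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{138} (2008), 1097--1102.

\bibitem{PZ}
Y.~Pan and Y.~Zhang, \emph{Unique continuation for $\bar\partial$ with square-integrable potentials}, arXiv:2203.04346.

\bibitem{Rickman}
S.~Rickman, \emph{Quasiregular mappings}, Springer, 1993.

\bibitem{Widman}
K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
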